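\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathcal E}
\allowdisplaybreaks

\title{Gradient Oscillation Estimates for Hessian Equations\\ with Measure Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gradient of a $k$-subharmonic function is known to be bounded by a Wolff potential of its $k$-Hessian measure, with exponent $1/k$. We show that the mean oscillation of the gradient, and the scaled mass of the Hessian, are bounded by a smaller potential, with exponent $1/(k-1)$. We also determine the Lorentz spaces of densities that force the gradient into BMO. For the $2$-Hessian equation, $L^{n/2}$ is the borderline space, and it suffices. Both results are optimal for $2\le k<n$.
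\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be open and $2\le k\le n$. For a symmetric matrix $A$, let $\sigma_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$. Put
\[
\Gamma_k=\{A:\sigma_j(A)>0,\ 1\le j\le k\},\qquad S_k[u]=\sigma_k(D^2u).
\]
An upper semicontinuous function $u$, not identically $-\infty$ on any component of $\Omega$, is \emph{$k$-subharmonic} if every $C^2$ function touching it from above has Hessian in $\overline\Gamma_k$ at the contact point. We then write $u\in\Phi^k(\Omega)$. Trudinger and Wang \cite{TW1,TW2} associated with each such $u$ a Radon measure $\mu_k(u)$. It equals $S_k[u]\,dx$ for smooth $u$ and is weakly continuous under $L^1_{loc}$ convergence. Labutin \cite{La} estimated $u$ pointwise in terms of this measure.

The corresponding gradient estimate is due to He \cite[Theorem 1.1]{He} and, independently, to Liu, Ma and Zang \cite{LMZ}. With $\mu=\mu_k(u)$, it states that
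\begin{equation}\label{wolff}
|Du(x_0)|\le C\fint_{B(x_0,R)}|Du|+C\,\mathbf W_k^\mu(x_0,2R)
\end{equation}
at Lebesgue points of $Du$ with $B(x_0,3R)\subset\Omega$, where
\[
\mathbf W_k^\mu(x,R)=\int_0^R\Big(\frac{\mu(B(x,t))}{t^{n-k}}\Big)^{\frac1k}\frac{dt}t .
\]
In particular, $u$ is locally Lipschitz if $\mu$ has a density in the Lorentz space $L^{n/k,1/k}$. For $k<n$ the index $1/k$ cannot be raised \cite{LMZ}.

In this article we study the oscillation of the gradient,
\[
E(x,r)=\fint_{B(x,r)}|Du-(Du)_{B(x,r)}|,
\]
where $(Du)_B$ is the mean over $B$. For equations of $p$-Laplace type, the oscillation is controlled by a fractional maximal function of the measure, which is much smaller than the potential; see Kuusi and Mingione \cite{KM} and the earlier BMO estimates in \cite{DM}. Those results use the decay of $E$ for homogeneous solutions. There is no such decay here, because $\mu_k(|x_1|)=0$. Indeed, Liu, Ma and Zang give examples with $\mu(B(x,t))=o(t^{n-k})$ and $Du\notin\mathrm{BMO}_{loc}$. For $k\ge3$ they also show that a density in $L^{n/k}$ does not imply $Du\in\mathrm{BMO}_{loc}$. As far as we know, the best upper bound for $E$ so far is the one by $\mathbf W_k^\mu$ that comes from \eqref{wolff}.

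We show that the correct potential is
\begin{equation}\label{V}
\mathbf V_k^\mu(x;r,R)=\bigg[\int_r^R\Big(\frac{\mu(B(x,t))}{t^{n-k}}\Big)^{\frac1{k-1}}\frac{dt}t\bigg]^{\frac{k-1}k}.
\end{equation}
Consider the numbers $(t^{k-n}\mu(B(x,t)))^{1/k}$ at dyadic radii $t$. The potential $\mathbf W_k^\mu$ is essentially their $\ell^1$ norm, while $\mathbf V_k^\mu$ is their $\ell^{k/(k-1)}$ norm. Hence $\mathbf V_k^\mu(x;r,R)\le C\mathbf W_k^\mu(x,2R)$, and $\mathbf V_k^\mu(x;0,R)$ can be finite when $\mathbf W_k^\mu(x,R)$ is not. For $k=2$, the square of $\mathbf V_2^\mu$ is a truncated linear Riesz potential. Recall that $D^2u$ is a measure when $k\ge2$.

\begin{thm}\label{thm1}
Let $2\le k\le n$, $u\in\Phi^k(\Omega)$ and $\mu=\mu_k(u)$. If $B(x_0,2R)\subset\Omega$ and $0<r\le R/2$, then
\begin{equation}\label{main}
E(x_0,r)+\frac{|D^2u|(B(x_0,r))}{r^{n-1}}\le C\,E(x_0,R)+C\,\mathbf V_k^\mu(x_0;r,2R),
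\end{equation}
where $C=C(n,k)$.
\end{thm}

Apply \eqref{wolff} at radius $r$ to $u$ minus a linear function, and then use \eqref{main}. This gives the following refinement of \eqref{wolff}, in which the Wolff potential is needed only below the scale $r$. The choice $r=R/2$ recovers \eqref{wolff}, up to the radii.

\begin{corollary}\label{cor1}
In the setting of Theorem \ref{thm1}, if $x_0$ is a Lebesgue point of $Du$, then
\[
|Du(x_0)-(Du)_{B(x_0,r)}|\le C\,E(x_0,R)+C\,\mathbf W_k^\mu(x_0,2r)+C\,\mathbf V_k^\mu(x_0;r,2R).
\]
\end{corollary}

By \eqref{main}, $Du\in\mathrm{BMO}_{loc}$ whenever $\mathbf V_k^\mu(\cdot\,;0,R)$ is locally bounded. The Morrey condition $\mu(B(x,t))\le Mt^{n-k}$ gives $E(x,r)=O(|\log r|^{(k-1)/k})$.

For measures with a density one can do better than inserting H\"older's inequality into \eqref{V}, which would give the space $L^{n/k,1/(k-1)}$. For $k<n$ put
\[
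q_k=\frac{n}{n(k-2)+k},\qquad\text{so that}\qquad q_k>\frac1{k-1}>\frac1k .
\]

\begin{thm}\label{thm2}
Let $2\le k<n$, $u\in\Phi^k(\Omega)$ and $\mu_k(u)=f\,dx$ with $f\in L^{n/k,q_k}_{loc}(\Omega)$. Then $Du\in\mathrm{BMO}_{loc}(\Omega)$. More precisely, if $B(x_0,2R)\subset\Omega$ and $0<r\le R/2$, then
\[
E(x_0,r)+\frac{|D^2u|(B(x_0,r))}{r^{n-1}}\le C\,E(x_0,R)+C\|f\|_{L^{n/k,q_k}(B(x_0,R))}^{1/k},
\]
where $C=C(n,k)$. In particular, for $k=2$ and $n\ge3$, the condition $f\in L^{n/2}_{loc}$ implies $Du\in\mathrm{BMO}_{loc}$.
\end{thm}

Thus the failure of BMO for densities in $L^{n/k}$, found in \cite{LMZ} for $k\ge3$, does not occur for $k=2$. Neither theorem can be improved in its own scale.

\begin{thm}\label{thm3}
Let $2\le k<n$.
\begin{enumerate}
\item[(i)] There are $\varepsilon_0,c,C>0$, depending only on $n,k$, with the following property. For every smooth $a:[0,\infty)\to(0,\infty)$ with $|a'|+|a''|\le\varepsilon_0a$, there is $u\in\Phi^k(B_1)$ such that, for all $0<r<1$,
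\[
\frac{\mu_k(u)(B_r)}{r^{n-k}}\le C\,a(|\log r|)^k,\qquad
E(0,r)\ge c\bigg[\int_0^{|\log r|}a^{\frac k{k-1}}\bigg]^{\frac{k-1}k}.
\]
\item[(ii)] There is $u\in\Phi^k(B_1)$ such that $\mu_k(u)$ has a density in $L^{n/k,q}(B_1)$ for every $q>q_k$, and $E(0,r)\to\infty$ as $r\to0$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (i) says that \eqref{main} is attained for every slowly varying profile of ball masses. Our conditions are not necessary for an individual function, as $u=|x|$ shows, and we do not characterize the measures for which $Du\in\mathrm{BMO}$. For $k=n$ the function $u$ is convex and no potential is needed.
\end{remark}

We explain where the exponent $1/(k-1)$ comes from. At unit scale, a mass $m$ can change the gradient by $m^{1/k}$. Such changes can accumulate in the \emph{oscillation} of the gradient only if the graph has a crease, like that of $Z|x_1|$. On a crease one eigenvalue of the Hessian is already large, and increasing $Z$ by $\delta$ costs a mass of order $Z\delta^{k-1}$, rather than $\delta^k$.

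The proof follows the scheme of replacements on shrinking balls from \cite{La}. As in \cite{He,LMZ}, it needs a stability estimate in which the previous bound appears with coefficient one. Those papers obtain it for the Lipschitz constant, by the two-point maximum principle of Ishii and Lions \cite{IL}. We use instead a function of three collinear points, which measures the strength of a crease. The main new step is an Alexandrov--Bakelman--Pucci argument (see \cite{CC}) in the space of such triples, which produces the factor $Z$ in the cost.

Section 2 contains a comparison lemma and a matrix lemma. Section 3 proves the three-point stability estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorem \ref{thm3} in Section 5.

\section{Comparison Estimates}

Unless stated otherwise, constants depend only on $n$ and $k$, and $B_r=B(0,r)$. We write $A[\zeta]=\langle A\zeta,\zeta\rangle$. A smooth function is \emph{admissible} if its Hessian lies in $\Gamma_k$.

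We use the following standard facts (see \cite{Wa}). The cone $\Gamma_k$ is convex, $\overline\Gamma_k$ contains the nonnegative matrices, and $\sigma_k^{1/k}$ is concave on $\Gamma_k$. For $A,B\in\overline\Gamma_k$ and $1\le i\le k$ we have $\sigma_i(A+B)\ge\sigma_i(A)+\sigma_i(B)$. Since $k\ge2$, we also have $|A|\le\tr A$. By \cite{CNS}, the Dirichlet problem for $S_k$ in a ball, with smooth boundary values and a smooth positive right-hand side, has an admissible solution that is smooth up to the boundary.

It is convenient to work with
\[
\E(h,r)=\frac1r\inf_{\ell\text{ affine}}\fint_{B_r}|h-\ell| .
\]
For $k$-subharmonic $h$ we have $|D^2h|\le\Delta h$ as measures. A cutoff function and the Poincar\'e inequality therefore give
\begin{equation}\label{equiv}
\E(h,r)\le C\fint_{B_r}|Dh-(Dh)_{B_r}|\le Cr^{1-n}|D^2h|(B_r)\le C\,\E(h,2r).
\end{equation}
If $h$ is admissible and $S_k[h]\le\Lambda$ in $B_r$, then \eqref{wolff} and the local $W^{1,1}$ estimate for subharmonic functions give
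\begin{equation}\label{lip}
\sup_{B_{3r/4}}|Dh|\le\frac Cr\fint_{B_r}|h|+Cr\Lambda^{1/k}.
\end{equation}

The first lemma is a version of the inequalities of B\l ocki \cite{Bl} and Xing \cite{Xi} from pluripotential theory. We derive it from the following monotonicity property \cite{TW1}. If $u,w\in\Phi^k(B)\cap C(\overline B)$, $u\le w$ in $B$ and $u=w$ on $\partial B$, then $\mu_k(w)(B)\le\mu_k(u)(B)$.

\begin{lemma}\label{mass}
Let $u,v$ be admissible on $\overline B_R$, with $v=u$ on $\partial B_R$ and $S_k[v]\le S_k[u]$. Put $m=\int_{B_R}(S_k[u]-S_k[v])$. Then $u\le v$, and for all $L>0$,
\begin{equation}\label{weak}
|\{v-u>L\}|\le CR^{2k}L^{-k}m,\qquad \fint_{B_R}(v-u)\le CR\,(R^{k-n}m)^{1/k}.
\end{equation}
Suppose moreover that $r<R$, that $h$ is admissible on $\overline B_r$, that $h=u$ on $\partial B_r$, and that $S_k[v]\le S_k[h]\le S_k[u]$ in $B_r$. Then $u\le h\le v$ in $B_r$, and
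\begin{equation}\label{mixed}
\int_{B_r\cap\{v-h>L\}}\ \sum_{i=0}^{k-1}\Big(\frac L{R^2}\Big)^{k-i}\sigma_i(D^2h)\le Cm .
\end{equation}
\end{lemma}

\begin{proof}
The orderings follow from the comparison principle. By scaling, let $R=1$. For \eqref{weak} put $U=u$. For \eqref{mixed} put $U=h$ in $B_r$ and $U=u$ elsewhere. In both cases $U$ is continuous and $k$-subharmonic, and $U\ge u$. Set
\[
V=v+L(|x|^2-1),\qquad w=\max\{U,\tfrac12(U+V)\}.
\]
Then $w\ge u$, with equality on $\partial B_1$, so $\mu_k(w)(B_1)\le\int_{B_1}S_k[u]$.

For all but countably many $L$, the set $\{U=V\}\cup\partial B_r$ is Lebesgue null, and $w$ is smooth outside it. On $\{U>V\}$ we have $S_k[w]\ge S_k[v]$. On $\{U<V\}$ we have $D^2w=\frac12(D^2U+D^2v)+LI$. Expanding in $L$ and using concavity,
\[
S_k[w]\ge S_k[v]+c\sum_{i=0}^{k-1}L^{k-i}\sigma_i(D^2U)\quad\text{on }\{U<V\}.
\]
Thus the integral of the last sum over $\{U<V\}$ is at most $Cm$. This set contains $\{v-U>L\}$. This proves \eqref{mixed} and the first part of \eqref{weak}; the exceptional values of $L$ follow by approximation from above. The second part of \eqref{weak} follows by integration, since $k>1$.
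\end{proof}

The next lemma will be applied to the second variation of the three-point function.

\begin{lemma}\label{matrix}
There is $c_1\in(0,1)$ with the following property. Let $X\in\Gamma_k$, $|e|=1$, $z\in\mathbb R^n$, $\eta>0$ and $\nu\ge-\eta$. Put
\[
N=-X[e],\qquad \gamma=z\cdot e+\nu,\qquad P=I-e\otimes e .
\]
Let $A$ be a symmetric matrix such that
\begin{equation}\label{form}
A[\zeta]\ge X[\zeta-be]+2b\,z\cdot\zeta+\nu b^2-\eta|\zeta|^2\qquad\text{for all }\zeta\in\mathbb R^n,\ b\in\mathbb R .
\end{equation}
If $|Pz|^2\le\eta\gamma$ and $\eta\le c_1\min(N,\gamma)$, then $A\in\Gamma_k$ and
\[
\sigma_k(A)\ge c_1\gamma^2\min(N,\gamma)^{k-2}.
\]
\end{lemma}

\begin{proof}
Let $M=\min(N,\gamma)$, and let $\widetilde X$ be the conjugate of $X$ by the reflection $I-2e\otimes e$. Take $b=2\zeta\cdot e$ in \eqref{form}. Since $4|\zeta\cdot e|\,|Pz|\,|\zeta|\le2\gamma(\zeta\cdot e)^2+2\eta|\zeta|^2$, we obtain
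\[
A\ge\widetilde X+2\gamma\,e\otimes e-3\eta I .
\]
By \cite[Lemma 3.1]{He}, if $B\in\Gamma_k$ and $B[e]\le0$, then $T=D\sigma_k(B)$ satisfies $T[e]\ge\tr T/(n-k+1)$. Consider the path $\widetilde X+t(n\,e\otimes e-I)$, $0\le t\le M/n$. Its value on $e$ is nonpositive, so $\sigma_k$ does not decrease along it, and the path cannot leave $\Gamma_k$. Let $X'\in\Gamma_k$ be its endpoint. For small $c_1$,
\begin{equation}\label{first}
A\ge X'+\frac M{2n}I .
\end{equation}
This gives $A\in\Gamma_k$, and proves the lemma if $N\ge\gamma$.

Now let $N<\gamma$. Taking $\zeta=0$ in \eqref{form} shows that $\nu\le N$. Hence $w=z-Xe$ satisfies $w\cdot e=z\cdot e+N\ge\gamma$. As $N-\nu\le2N$, \eqref{form} gives
\[
A[\zeta]\ge X[\zeta]+2b\,w\cdot\zeta-2Nb^2-\eta|\zeta|^2 .
\]
Choose $b=w\cdot\zeta/(2N)$ and add \eqref{first}. For small $c_1$ we find
\[
2A\ge X+X'+\frac N{4n}I+\frac{w\otimes w}{2N}.
\]
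Therefore $\sigma_k(A)\ge cN^{k-1}|w|^2/N\ge c\gamma^2N^{k-2}$.
\end{proof}

\section{Three-Point Stability}

Let $h$ be smooth. For $y\in\mathbb R^n$, $|e|=1$ and $s_\pm>0$, put $x_\pm=y\pm s_\pm e$ and
\[
M_\pm=\frac{h(x_\pm)-h(y)}{s_\pm},\qquad Q=Q[h]=M_++M_- .
\]
Thus $Q$ is the jump of slope at $y$ of the broken line through three points of the graph. It does not change when an affine function is added to $h$. We call $s_\pm$ the \emph{arms}, and we set
\[
[h]_r=\sup\{Q[h]:\ |y|\le r,\ |e|=1,\ 0<s_\pm\le r\}.
\]
Let $h$ be admissible. Averaging $Q$ over $e$, with $y=0$ and $s_\pm=r$, gives
\[
r[h]_r\ge\fint_{\partial B_r}h-h(0)\ge cr^{2-n}\int_{B_{r/2}}\Delta h .
\]
By \eqref{equiv},
\begin{equation}\label{EQ}
\E(h,r/2)\le C[h]_r .
\end{equation}

The whole section is devoted to the following estimate.

\begin{proposition}\label{stab}
There are $c_0\in(0,1)$ and $C$ with the following property. Let $u,v,h,m$ be as in Lemma \ref{mass}, with $R=256$ and $r=8$. Suppose that $0<\delta\le Z$ and
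\[
[v]_{32}\le Z,\qquad m\le Z\delta^{k-1},\qquad S_k[h]\le c_0Z^2\delta^{k-2}\ \text{ in }B_8 .
\]
Then $[h]_1\le Z+C\delta$.
\end{proposition}

We fix $c_0=3^{-k}c_1/200$. By \eqref{EQ}, after subtracting the same affine function from $u,v,h$, we have $\fint_{B_{16}}|v|\le CZ$. Since $m\le Z^k$ and $u\le h\le v$, \eqref{weak} gives $\fint_{B_8}|h|\le CZ$. Also $S_k[v]\le S_k[h]\le Z^k$ in $B_8$, so \eqref{lip} yields
\begin{equation}\label{lipZ}
|Dv|+|Dh|\le CZ\quad\text{in }B_6 .
\end{equation}
From now on $Q=Q[h]$ and $G=v-h\ge0$. Since $h\le v$ at $x_\pm$,
\begin{equation}\label{QG}
Q\le Z+\Big(\frac1{s_+}+\frac1{s_-}\Big)G(y)\qquad\text{for }|y|\le3,\ s_\pm\le3 .
\end{equation}

\subsection{Variations of the Three-Point Function}

We regard $Q$ as a function of $(y,e,s_+,s_-)$. It is invariant under $(e,s_+,s_-)\mapsto(-e,s_-,s_+)$. Write $P=I-e\otimes e$ and
\begin{gather*}
X_\pm=D^2h(x_\pm),\qquad Y=D^2h(y),\qquad p_\pm=D_yM_\pm=\frac{Dh(x_\pm)-Dh(y)}{s_\pm},\\
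J=Q+s_+Q_{s_+}+s_-Q_{s_-}.
\end{gather*}
The gradient of $Q$ on the sphere is $D_eQ=P(Dh(x_+)-Dh(x_-))$. Moreover, $\pm Dh(x_\pm)\cdot e=M_\pm+s_\pm Q_{s_\pm}$. Hence $s_+p_+-s_-p_-=Je+D_eQ$. Together with $p_++p_-=D_yQ$, this gives
\begin{equation}\label{ppm}
\begin{aligned}
(s_++s_-)\,p_+&=Je+D_eQ+s_-D_yQ,\\
-(s_++s_-)\,p_-&=Je+D_eQ-s_+D_yQ .
\end{aligned}
\end{equation}
Differentiating $s_-M_-$ twice in $s_-$, we get
\begin{equation}\label{Xee}
X_-[e]=s_-Q_{s_-s_-}+2Q_{s_-}.
\end{equation}

Next consider the path $t\mapsto(y+t\zeta,\,e,\,s_+,\,s_-+tb)$, and denote derivatives along it by primes. The points $y$ and $x_+$ move with velocity $\zeta$, and $x_-$ moves with velocity $\zeta-be$. Therefore
\begin{align*}
s_+M_+''&=X_+[\zeta]-Y[\zeta],\\
s_-M_-''&=X_-[\zeta-be]-Y[\zeta]-2b\,(p_-\cdot\zeta+bQ_{s_-}).
\end{align*}
With $A=Y+\frac{s_-}{s_+}(Y-X_+)$, these identities combine to
\begin{equation}\label{second}
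A[\zeta]=X_-[\zeta-be]-2b\,p_-\cdot\zeta-2b^2Q_{s_-}-s_-Q'' .
\end{equation}

Note that $Y=(s_+A+s_-X_+)/(s_++s_-)$. If $s_-\le2s_+$ and $A\in\Gamma_k$, it follows that $\sigma_k(A)\le3^k\sigma_k(Y)\le c_1Z^2\delta^{k-2}/200$. We record the consequence.

\begin{itemize}
\item[$(\ast)$] If $s_-\le2s_+$, then $A$ and $X=X_-$ cannot satisfy the hypotheses of Lemma \ref{matrix} with $\gamma\ge Z/14$ and $\min(N,\gamma)\ge\delta$.
\end{itemize}

\subsection{Long Arms}

\begin{lemma}\label{abp}
There is $\beta=\beta(n,k)\ge1$ with the following property. Let $0<\rho<1$, $|y_0|\le3-\rho$ and $4\rho\le s_\pm^0\le3-\rho$. Suppose that $Q(y_0,e_0,s_+^0,s_-^0)=Z+g$ with $g>0$, and that
\[
Q\le Z+2g\qquad\text{whenever }|y-y_0|\le\rho,\ |e|=1,\ |s_\pm-s_\pm^0|\le\rho .
\]
Then $g\le C\rho^{-\beta}\delta$.
\end{lemma}

\begin{proof}
We write $C_\rho$ for quantities of the form $C\rho^{-\beta}$, and $c_\rho$ for their reciprocals. Both $C$ and $\beta$ may change from line to line.

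Suppose first that $g\ge c_\rho Z$. By \eqref{QG} we have $G(y_0)\ge c_\rho Z$. By \eqref{lipZ}, a bound of the same form holds on a ball of radius $c_\rho$. Since $G\le v-u$, \eqref{weak} gives $c_\rho Z^k\le m\le Z\delta^{k-1}$. Thus $Z\le C_\rho\delta$, and we are done because $g\le CZ$ by \eqref{lipZ}.

We may therefore assume that $\delta\le g\le c_\rho Z$, with $c_\rho$ as small as is needed below. By symmetry we also assume $s_-^0\le s_+^0$. Then $3\rho\le s_\pm\le3$ and $s_-\le2s_+$ throughout the region considered.

\medskip\noindent\textbf{Step 1. The contact set.}
Use the variables $y$, $\xi=s_+e$ and $s_-$. Put $\xi_0=s_+^0e_0$, $\kappa=\sqrt{g/Z}\le1$, and
\[
\mathbf t=\Big(\frac{y-y_0}\rho,\ \frac{\xi-\xi_0}{\kappa\rho},\ \frac{s_--s_-^0}\rho\Big)\in\mathbb R^{2n+1},\qquad F(\mathbf t)=\frac{Q-Z}g .
\]
Then $F(0)=1$, and $F\le2$ for $|\mathbf t|\le1$. For $|\mathbf a|\le1/2$, the function $F-3|\mathbf t|^2-\mathbf a\cdot\mathbf t$ attains its maximum over the closed unit ball at an interior point. That point belongs to
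\[
\mathcal C=\{|\mathbf t|<1:\ F\ge\tfrac12,\ \ |DF|\le7,\ \ H:=6I-D^2F\ge0\}.
\]
The area formula, applied to $\mathbf t\mapsto DF-6\mathbf t$, gives
\begin{equation}\label{area}
c\le\int_{\mathcal C}\det H\,d\mathbf t .
\end{equation}
At every point of $\mathcal C$ we have $Z+g/2\le Q\le Z+2g$ and
\begin{equation}\label{grad}
|D_yQ|+|Q_{s_-}|\le C_\rho g,\qquad |D_eQ|+|Q_{s_+}|\le C_\rho\sqrt{gZ}.
\end{equation}
In particular $J\ge Z/2$. By \eqref{ppm},
\begin{equation}\label{pe}
\pm p_\pm\cdot e\ge Z/13,\qquad |Pp_-|^2\le C_\rho gZ .
\end{equation}
By \eqref{QG}, we also have $G(y)>\rho g/4$.

\medskip\noindent\textbf{Step 2. Two second-order bounds on $\mathcal C$.}
Since $H\ge0$, we have $Q''\le C_\rho g(|\zeta|^2+b^2)$ in \eqref{second}. Hence \eqref{form} holds with
\[
X=X_-,\qquad z=-p_-,\qquad \nu=-\eta,\qquad \eta=C_\rho g\ge g .
\]
By \eqref{pe}, we may take $\eta$ so that $|Pz|^2\le\eta\gamma$, while $\gamma\ge Z/14$ and $\eta\le c_1\gamma$. If $X_-[e]\le-\eta/c_1$, we contradict $(\ast)$. Therefore
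\begin{equation}\label{Xlow}
X_-[e]\ge-\eta/c_1\ge-C_\rho g .
\end{equation}

Now take $\zeta=e$ and $b=c_1Z/(39\eta)\ge2$ in \eqref{form}. By \eqref{pe} and \eqref{Xlow},
\[
(A-X_-)[e]\ge\frac{2bZ}{13}-\frac{3b^2\eta}{c_1}=\frac{bZ}{13}.
\]
Let $\overline X=(s_-X_++s_+X_-)/(s_++s_-)\in\Gamma_k$. Since $A-X_-=(1+s_-/s_+)(Y-\overline X)$, we obtain
\begin{equation}\label{big}
(Y-\overline X)[e]\ge c_\rho Z^2/g .
\end{equation}

\medskip\noindent\textbf{Step 3. The Jacobian.}
As $H\ge0$, Fischer's inequality bounds $\det H$ by the product of the determinants of its three diagonal blocks. We estimate them in turn.

The entry for $s_-$ is at most $C_\rho$, by \eqref{Xee}, \eqref{grad} and \eqref{Xlow}.

For the variable $\xi$, direct differentiation and \eqref{lipZ} give
\[
\Delta_\xi Q\ge\frac{\tr X_+}{s_+}+\frac{s_-}{s_+^2}\big(\tr X_--X_-[e]\big)-C_\rho Z\ge-C_\rho Z .
\]
The last step uses $|X_-|\le\tr X_-$. Because $\kappa^2/g=1/Z$, this block has trace at most $C_\rho$, and hence determinant at most $C_\rho$.

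For the variable $y$, we have $D_y^2Q=-(s_+^{-1}+s_-^{-1})(Y-\overline X)$. So the block equals $6W/K$, where
\[
W=Y-\overline X+KI\ge0,\qquad K=\frac{6g}{\rho^2(s_+^{-1}+s_-^{-1})}\in[g,C_\rho g].
\]
Let $w_1\ge\dots\ge w_n\ge0$ be the eigenvalues of $W$. By \eqref{big}, $w_1\ge c_\rho Z^2/g$. Since $\tr Y\ge w_1-nK$, also $\tr Y\ge c_\rho Z^2/g$. Consequently
\begin{equation}\label{absorb}
\sigma_k(Y)\le Z^2g^{k-2}\le C_\rho g^{k-1}\min(w_1,\tr Y).
\end{equation}

We claim that $w_k\le C_\rho g$. Let $W'$ be obtained from $W$ by replacing $w_{k+1},\dots,w_n$ by zero. If $w_k\ge CK$ with $C$ large, then $\frac12W'-KI\in\Gamma_k$. In that case $Y\ge\overline X+(\frac12W'-KI)+\frac12W'$ gives $\sigma_k(Y)\ge2^{-k}w_1w_k^{k-1}$, and the claim follows from \eqref{absorb}. Otherwise $w_k\le CK$, and the claim is clear.

It follows that
\[
\det W\le w_k^{n-k}\sigma_k(W)\le C_\rho g^{n-k}\sigma_k(W+\overline X)=C_\rho g^{n-k}\sigma_k(Y+KI).
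\]
Expand in $K$, and use \eqref{absorb} to absorb $\sigma_k(Y)$ into the term containing $\sigma_1(Y)$. We arrive at
\begin{equation}\label{jac}
\det H\le C_\rho g^{-k}\sum_{i=0}^{k-1}g^{k-i}\sigma_i(D^2h(y))\qquad\text{on }\mathcal C .
\end{equation}

\medskip\noindent\textbf{Step 4. The contact set is thin.}
Fix $y$ and $\xi$. The quantities $s_+$, $e$, $p_+$ and $Q_{s_+}=\partial_{s_+}M_+$ do not depend on $s_-$. At a point of $\mathcal C$, the first identity in \eqref{ppm} and \eqref{grad} give
\[
\big|(s_++s_-)\,p_+\cdot e-Z-s_+Q_{s_+}\big|\le C_\rho g .
\]
Since $p_+\cdot e\ge Z/13$, the values of $s_-$ for which the point belongs to $\mathcal C$ lie in an interval of length $C_\rho g/Z$.

Now integrate \eqref{jac}, first in $s_-$ and then in the normalized $\xi$-variable, which ranges in a unit ball. By \eqref{area}, and by \eqref{mixed} with $L=\rho g/4$,
\[
c\le C_\rho\,\frac gZ\,g^{-k}\int_{\{G>\rho g/4\}}\sum_{i=0}^{k-1}g^{k-i}\sigma_i(D^2h)\,dy\le\frac{C_\rho\,m}{Zg^{k-1}} .
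\]
Since $m\le Z\delta^{k-1}$, we conclude that $g\le C_\rho\delta$.
\end{proof}

From now on $\beta$ is the exponent in Lemma \ref{abp}. On the set $\{|y|\le3,\ 0\le s_\pm\le3\}$ put $\omega=\min(3-|y|,\,s_\pm,\,3-s_\pm)$. The function $Q$ extends smoothly to $s_\pm=0$. If $\omega^\beta(Q-Z)$ has a positive maximum, then Lemma \ref{abp} applies at a maximum point with $\rho=\omega/(4\beta)$. Hence $\omega^\beta(Q-Z)\le C\delta$. In particular,
\begin{equation}\label{long}
Q\le Z+C_2\,\delta\,\min(s_+,s_-)^{-\beta}\qquad\text{for }|y|\le2,\ 0<s_\pm\le2 ,
\end{equation}
with a constant $C_2\ge1$.

\subsection{Short Arms}

It remains to remove the singular factor in \eqref{long}.

\begin{proof}[Proof of Proposition \ref{stab}]
Let $\chi(t)=1+(1+\sqrt t)^{-1}$. Then $1\le\chi\le2$, the functions $t\chi'$ and $t^2\chi''$ are bounded, and
\[
(t\chi)'>0,\qquad (t\chi)''\le-\tfrac18\ \text{ on }(0,1],\qquad \chi'(0+)=-\infty .
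\]
Put $d=4-|y|^2$. For a small constant $\tau$ to be fixed below, let
\[
\phi=Z+\Theta\,d^{-\beta}\Big[\chi\Big(\frac{s_+}{\tau d}\Big)+\chi\Big(\frac{s_-}{\tau d}\Big)\Big],\qquad \Theta=4^{\beta+1}C_2\tau^{-\beta}\delta .
\]
We claim that $Q\le\phi$ for $|y|<2$ and $0\le s_\pm\le2$. Since $\phi\le Z+4\Theta$ for $|y|\le1$, this will prove the proposition.

Suppose not. As $\phi\to\infty$ when $|y|\to2$, the function $Q-\phi$ attains a positive maximum. By symmetry, assume $s_-\le s_+$ there. We have $s_->0$ because $\chi'(0+)=-\infty$. We have $s_-<\tau d<2$ because of \eqref{long}. Thus, at the maximum point,
\[
D_yQ=D_y\phi,\qquad D_eQ=0,\qquad Q_{s_-}=\phi_{s_-},\qquad Q_{s_+}\ge\phi_{s_+}.
\]
The last relation is an inequality because $s_+=2$ is allowed. Since $(t\chi)'>0$,
\[
J\ge\phi+s_+\phi_{s_+}+s_-\phi_{s_-}\ge Z .
\]

Let $\eta_0=\Theta d^{-\beta-1}\ge\delta$. With a constant $C$ independent of $\tau$,
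\[
|D_y\phi|+s_-|D_y^2\phi|+s_-|D_y\phi_{s_-}|\le C\eta_0,
\]
whereas
\[
\nu:=-s_-\phi_{s_-s_-}-2\phi_{s_-}\ge\frac{\eta_0}{8\tau}.
\]
By \eqref{Xee}, $N=-X_-[e]\ge\nu$. Inserting $Q''\le\phi''$ into \eqref{second}, we obtain \eqref{form} with $X=X_-$, with this $\nu$, and with
\[
z=-p_--s_-D_y\phi_{s_-},\qquad \eta=C\eta_0 .
\]
By \eqref{ppm}, after increasing $C$, we have $|Pz|\le\eta$ and $z\cdot e\ge Z/4-\eta$.

Now fix $\tau=\tau(n,k)$ so small that $\eta\le c_1\nu/2$. Then $\gamma=z\cdot e+\nu\ge Z/4+\nu/2$. It follows that $|Pz|^2\le\eta\gamma$, that $\eta\le c_1\min(N,\gamma)$, and that $\min(N,\gamma)\ge\delta$. This contradicts $(\ast)$.
\end{proof}

\section{Interior Oscillation Estimates}

Both theorems follow from one iteration lemma. It allows part of the right-hand side to be kept in the replacements. Put $r_j=32^{-j}$.

\begin{lemma}\label{iter}
Let $u$ be admissible on $\overline B_1$, $f=S_k[u]$ and $l\ge0$. Suppose that $\lambda>0$, $\varepsilon_0,\dots,\varepsilon_l\in(0,1]$ and $0<\Lambda_0\le\dots\le\Lambda_l$ satisfy
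\begin{equation}\label{hyp}
r_j^k\Lambda_j\le\lambda^k\varepsilon_j^{k-2},\qquad
r_j^{k-n}\int_{B_{r_j}\cap\{f>\Lambda_j/2\}}f\le\lambda^k\varepsilon_j^{k-1}
\end{equation}
for $0\le j\le l$. Then
\[
\E(u,r_l/16)\le C\,\E(u,1)+C\lambda\Big(1+\sum_{j=0}^l\varepsilon_j\Big).
\]
\end{lemma}

\begin{proof}
Fix a smooth, concave, nondecreasing function $T:[0,\infty)\to[0,1]$ with $T(t)=t$ for $t\le1/2$. Put $f_j=\Lambda_jT(f/\Lambda_j)$. These functions are smooth and positive. They satisfy $f_j\le f_{j+1}$ and $f_j\le\min(f,\Lambda_j)$, and $f_j=f$ where $f\le\Lambda_j/2$. Let $h_j$ be the admissible solution of
\[
S_k[h_j]=f_j\ \text{ in }B_{r_j},\qquad h_j=u\ \text{ on }\partial B_{r_j}.
\]
By \eqref{hyp} and \eqref{weak},
\begin{equation}\label{close}
\fint_{B_{r_j}}|h_j-u|\le C\lambda r_j .
\end{equation}
Together with \eqref{lip} and $\Lambda_0\le\lambda^k$, this gives
\[
[h_0]_{1/8}\le Z_0:=C_3\big(\E(u,1)+\lambda\big).
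\]
We take $C_3\ge\max(256^n,c_0^{-1/2})$.

Suppose that $j<l$ and $[h_j]_{r_j/8}\le Z_j$ with $Z_j\ge Z_0$. Rescale $u$, $h_j$ and $h_{j+1}$ by $w\mapsto w(\rho\,\cdot)/\rho$, where $\rho=r_{j+1}/8$. This leaves $Q$ unchanged and turns $B_{r_j}$, $B_{r_{j+1}}$ into $B_{256}$, $B_8$. Call the rescaled replacements $v$ and $h$, and put $\delta=\lambda\max(\varepsilon_j,\varepsilon_{j+1})\le Z_j$. By \eqref{hyp},
\[
m\le256^{n-k}\lambda^k\varepsilon_j^{k-1}\le Z_j\delta^{k-1},\qquad
S_k[h]\le\lambda^k\varepsilon_{j+1}^{k-2}\le c_0Z_j^2\delta^{k-2}.
\]
Proposition \ref{stab} yields
\[
[h_{j+1}]_{r_{j+1}/8}\le Z_{j+1}:=Z_j+C\lambda(\varepsilon_j+\varepsilon_{j+1}).
\]
By induction $[h_l]_{r_l/8}\le Z_0+C\lambda\sum_j\varepsilon_j$. The lemma now follows from \eqref{EQ} and \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By translation and scaling, let $x_0=0$ and $R=1$. Suppose first that $u$ is admissible on $\overline B_1$. Put $k'=k/(k-1)$ and
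\[
a_j=\Big(\frac{\mu(B_{r_j})}{r_j^{n-k}}\Big)^{1/k}>0,\qquad
\lambda=\Big(\sum_{j=0}^la_j^{k'}\Big)^{1/k'},\qquad
\varepsilon_j=\Big(\frac{a_j}\lambda\Big)^{k'}.
\]
Then $\sum_{j\le l}\varepsilon_j=1$ and $\lambda^k\varepsilon_j^{k-1}=a_j^k$. Hence \eqref{hyp} holds if all $\Lambda_j$ equal one sufficiently small positive number. Lemma \ref{iter} gives
\begin{equation}\label{discrete}
\E(u,r_l/16)\le C\,\E(u,1)+C\bigg[\sum_{j=0}^l\Big(\frac{\mu(\overline B_{r_j})}{r_j^{n-k}}\Big)^{\frac1{k-1}}\bigg]^{\frac{k-1}k}.
\end{equation}

For general $u$, apply \eqref{discrete} to $u_\epsilon+\epsilon|x|^2$, where $u_\epsilon$ is the standard mollification. These functions are admissible and converge to $u$ in $L^1_{loc}$. Their Hessian measures converge weakly to $\mu$. The sum is finite and the balls are closed, so \eqref{discrete} passes to the limit.

If $r>1/32$, then $\E(u,2r)\le C\E(u,1)$. Otherwise choose $l$ with $r_{l+1}<32r\le r_l$, so that $\E(u,2r)\le C\E(u,r_l/16)$. The $j$-th term of the sum in \eqref{discrete} is at most a constant times the integral in \eqref{V} over $(r_j,2r_j)$. In either case,
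\[
\E(u,2r)\le C\,\E(u,1)+C\,\mathbf V_k^\mu(0;r,2).
\]
By \eqref{equiv}, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The Lorentz norm is invariant under the scaling $u\mapsto u(R\,\cdot)/R$, so we again take $x_0=0$ and $R=1$. Write $q=q_k$, so that $1/q=k-2+k/n$. Restrict $f$ to $B_1$ and extend it by zero. Let $f^*$ be its decreasing rearrangement, and let $f^{**}(t)=t^{-1}\int_0^tf^*$. Since $n/k>1$, we may use the equivalent quasi-norm
\[
\|f\|=\Big(\int_0^\infty F(t)^q\,\frac{dt}t\Big)^{1/q},\qquad F(t)=2t^{k/n}f^{**}(t).
\]
By \eqref{equiv}, it suffices to prove that
\begin{equation}\label{goal}
\E(u,r_l/16)\le C\,\E(u,1)+C\|f\|^{1/k}\qquad\text{for all }l .
\end{equation}

The density is locally in $L^p$ for some $p>\max(1,n/2k)$. Therefore $u$ is continuous, and it is the uniform limit on $\overline B_1$ of smooth admissible solutions whose right-hand sides are mollifications of $f$ plus small positive constants; see \cite{La,Tr,TW1}. Mollification does not increase $f^{**}$. So it is enough to prove \eqref{goal} for admissible $u$ on $\overline B_1$.

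Let $\theta=1/(4nq)$ and
\[
\widetilde F(t)=\sup_{s>0}F(s)\min(t/s,\,s/t)^\theta\ge F(t).
\]
Then $\log\widetilde F$ is a $\theta$-Lipschitz function of $\log t$. Since $F$ varies by a bounded factor on each dyadic interval,
\begin{equation}\label{Ft}
\sup\widetilde F^q+\int_0^\infty\widetilde F(t)^q\,\frac{dt}t\le C\|f\|^q .
\end{equation}
Choose $\lambda^k=C\|f\|\ge\sup\widetilde F$. As $\theta<1/q$, there is a unique $\varepsilon_j\in(0,1]$ with
\begin{equation}\label{eps}
\widetilde F(\varepsilon_jr_j^n)=\lambda^k\varepsilon_j^{1/q}.
\end{equation}
The Lipschitz property gives
\[
\Big|\log\frac{\varepsilon_{j+1}}{\varepsilon_j}\Big|\le\frac1{4n}\Big(\Big|\log\frac{\varepsilon_{j+1}}{\varepsilon_j}\Big|+n\log32\Big),
\]
and so $32^{-1/2}\le\varepsilon_{j+1}/\varepsilon_j\le32^{1/2}$. Hence the numbers
\[
t_j=\varepsilon_jr_j^n,\qquad \Lambda_j=\lambda^k\varepsilon_j^{k-2}r_j^{-k}
\]
are, respectively, geometrically decreasing and increasing. By \eqref{Ft} and \eqref{eps},
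\[
\sum_j\varepsilon_j=\lambda^{-kq}\sum_j\widetilde F(t_j)^q\le C .
\]

The first condition in \eqref{hyp} holds by the definition of $\Lambda_j$. For the second, \eqref{eps} and $F\le\widetilde F$ give $2f^{**}(t_j)\le\Lambda_j$. Thus $|\{f>\Lambda_j/2\}|\le t_j$, and
\[
\int_{\{f>\Lambda_j/2\}}f\le t_jf^{**}(t_j)\le t_j\Lambda_j=\lambda^k\varepsilon_j^{k-1}r_j^{n-k}.
\]
Lemma \ref{iter} now gives \eqref{goal}.
\end{proof}

\section{Optimality}

Let $2\le k<n$. Both parts of Theorem \ref{thm3} come from one family of functions. Each has a smoothed crease along $\{x_1=0\}$, whose strength grows towards the origin.

Let $b$ be a smooth positive function on $[0,\infty)$ with
\begin{equation}\label{slow}
0<b'\le\varepsilon_1b,\qquad |b''|+|b'''|\le\varepsilon_1b' ,
\end{equation}
where $\varepsilon_1=\varepsilon_1(n,k)$ is small. Write $r=|x|$, and evaluate $b$ and its derivatives at $\log(1/r)$. For a large constant $C_4$, define
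\[
u=w+C_4\,b'r,\qquad w=\sqrt{b^2x_1^2+(b'r)^2},\qquad u(0)=0 .
\]

\begin{lemma}\label{example}
The function $u$ belongs to $\Phi^k(B_1)$, and $E(0,r)\ge c\,b(\log(1/r))$. Moreover, $\mu_k(u)=f\,dx$, where, with $\eta=b'/b$,
\begin{equation}\label{fbound}
f\le C\Big(\frac{b'}r\Big)^k\bigg[1+\eta^{-2}\Big(1+\frac{|x_1|}{\eta r}\Big)^{-3}\bigg].
\end{equation}
\end{lemma}

\begin{proof}
We have $w=|\Psi|$ with $\Psi=(bx_1,\,b'x)\in\mathbb R^{1+n}$. By \eqref{slow}, $D\Psi\,\zeta=(b\zeta_1,0)+O(b'|\zeta|)$ and $|D^2\Psi|\le Cb'/r$. If $\Pi$ is the orthogonal projection onto $\Psi^\perp$, then
\[
D^2w[\zeta]=\frac{|\Pi D\Psi\,\zeta|^2}w+O\Big(\frac{b'}r\Big)|\zeta|^2 .
\]
Since $|\Pi(1,0)|=b'r/w$ and $w\ge b'r$,
\[
-C\frac{b'}rI\le D^2w\le\frac{2b^2(b'r)^2}{w^3}\,e_1\otimes e_1+C\frac{b'}rI .
\]
On the other hand,
\[
D^2(b'r)=\frac{b'}r\Big(I-\frac{x\otimes x}{r^2}+O(\varepsilon_1)\Big).
\]
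A projection of rank $n-1$ lies in the open cone $\Gamma_k$, because $k<n$. Hence $u$ is admissible in $B_1\setminus\{0\}$ when $C_4$ is large and $\varepsilon_1$ is small. The upper bounds for the two Hessians give \eqref{fbound} there.

By \eqref{slow}, $b\le b(0)r^{-\varepsilon_1}$ and $b'\ge b'(0)r^{\varepsilon_1}$. So $u$ is continuous at the origin, and no $C^2$ function touches it from above there. Thus $u\in\Phi^k(B_1)$. The local mass bound of \cite[Theorem 3.1]{TW2} gives
\[
\mu_k(u)(B_r)\le Cr^{n-2k}\sup_{B_{2r}}|u|^k\le Cb(0)^kr^{n-k-k\varepsilon_1}\to0\quad\text{as }r\to0 .
\]
Hence there is no atom at the origin.

Finally, $u$ is even, so $(Du)_{B_r}=0$. By \eqref{slow}, $\partial_ru\ge u/(2r)\ge b|x_1|/(2r)$. As $b$ is increasing, the lower bound for $E(0,r)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Let $k'=k/(k-1)$, and define $b$ by
\[
b(t)^{k'}=\frac{a(0)^{k'}}{\varepsilon_0}+\int_0^ta^{k'}.
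\]
From $a'\le\varepsilon_0a$ we get $a^{k'}\le k'\varepsilon_0b^{k'}$. Therefore $b'=a^{k'}b^{1-k'}/k'\le\varepsilon_0b$. Differentiating $\log b'$ twice shows that \eqref{slow} holds for small $\varepsilon_0$. Note that $b\,(b')^{k-1}$ is a constant multiple of $a^k$.

By \eqref{fbound}, the integral of $f$ over $B_r\setminus B_{r/2}$ is at most
\[
C(b')^kr^{n-k}(1+\eta^{-1})\le Cb\,(b')^{k-1}r^{n-k}\le Ca(|\log r|)^kr^{n-k}.
\]
Since $a$ varies slowly and $n-k\ge1$, summing over dyadic annuli gives the mass bound. The lower bound for $E(0,r)$ is in Lemma \ref{example}.

(ii) Take $b(t)=\log(t_0+t)$, with $t_0$ so large that \eqref{slow} holds. Then $E(0,r)\to\infty$ as $r\to0$. Let $q>q_k$. The first term $(b'/r)^k$ in \eqref{fbound} belongs to $L^{n/k,q}(B_1)$, since $kq>1$.

For the second term, let $b_j,b_j',\eta_j$ be the values of $b,b',\eta$ at $r=2^{-j}$. That term is at most $C\sum_{i\ge0}g_i$, where
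\begin{gather*}
g_i=\sum_{j\ge0}H_{ij}\mathbf 1_{A_{ij}},\qquad H_{ij}=2^{-3i}\eta_j^{-2}(2^jb_j')^k,\\
A_{ij}=\{2^{-j-1}<r\le2^{-j},\ |x_1|\le2^{i-j}\eta_j\}.
\end{gather*}
We have $|A_{ij}|\le Ct_{ij}$ with $t_{ij}=2^i\eta_j2^{-jn}$. For fixed $i$, the heights $H_{ij}$ increase and the volumes $t_{ij}$ decrease geometrically in $j$. Hence
\[
\|g_i\|_{L^{n/k,q}}^q\le C_q\sum_j\big(H_{ij}t_{ij}^{k/n}\big)^q
=C_q\,2^{-i(3-k/n)q}\sum_jb_j^{(2-k/n)q}(b_j')^{q/q_k}.
\]
The last series converges, because $b_j$ grows logarithmically, $b_j'\le C/(j+1)$ and $q>q_k$. The quasi-norms of the $g_i$ thus decay geometrically in $i$. Therefore $f\in L^{n/k,q}(B_1)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bl} Z. B\l ocki, Estimates for the complex Monge--Amp\`ere operator, \emph{Bull. Polish Acad. Sci. Math.} 41 (1993), 151--157.
\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.
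\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III, \emph{Acta Math.} 155 (1985), 261--301.
\bibitem{DM} E. DiBenedetto and J. Manfredi, On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems, \emph{Amer. J. Math.} 115 (1993), 1107--1134.
\bibitem{He} R. He, Gradient estimates for Hessian equations with measure data, arXiv:2610.38846.
\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.
\bibitem{KM} T. Kuusi and G. Mingione, Universal potential estimates, \emph{J. Funct. Anal.} 262 (2012), 4205--4269.
\bibitem{La} D. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, \emph{Duke Math. J.} 111 (2002), 1--49.
\bibitem{LMZ} H. Liu, S. Ma and S. Zang, Gradient potential estimates for $k$-Hessian equations, arXiv:2611.08184.
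\bibitem{Tr} N. S. Trudinger, Weak solutions of Hessian equations, \emph{Comm. Partial Differential Equations} 22 (1997), 1251--1261.
\bibitem{TW1} N. S. Trudinger and X.-J. Wang, Hessian measures I, \emph{Topol. Methods Nonlinear Anal.} 10 (1997), 225--239.
\bibitem{TW2} N. S. Trudinger and X.-J. Wang, Hessian measures II, \emph{Ann. of Math.} 150 (1999), 579--604.
\bibitem{Wa} X.-J. Wang, The $k$-Hessian equation, in \emph{Geometric Analysis and PDEs}, Lecture Notes in Math. 1977, Springer, 2009, 177--252.
\bibitem{Xi} Y. Xing, Continuity of the complex Monge--Amp\`ere operator, \emph{Proc. Amer. Math. Soc.} 124 (1996), 457--467.
\end{thebibliography}

\end{document}
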